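\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbK}{\mathbb{K}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Queue-size bounds for MaxWeight scheduling\\ of input-queued switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the mean total queue size of an $n\times n$ input-queued switch with Bernoulli arrivals and load $\rho$ under the MaxWeight policy. Shah, Tsitsiklis and Zhong asked whether this quantity is $O(n/(1-\rho))$ up to logarithmic factors. We show that it is not. We first construct arrival rates, with $1-\rho$ polynomially small in $n$, for which the mean total queue size is $\Omega(n^{4/3}(\log n)^{-8/3}/(1-\rho))$ under every tie-breaking rule. The proof compares the transition kernel of the switch with a diffusion generator, using drift functions in place of solutions of Poisson equations. We then give one tie-breaking rule under which the queue size is of order $n^2$ at a fixed load. Finally, we prove that the linear scaling does hold, up to one logarithm, for uniform traffic with $1-\rho\le1/n$.
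\end{abstract}

\section{Introduction}

Let $\{Q(t);t=0,1,\dots\}$ denote the queue-length process of an $n\times n$ input-queued switch, where $Q_{ij}(t)$ counts the packets waiting at input $i$ for output $j$. We call inputs \emph{rows}, outputs \emph{columns}, both of them \emph{ports}, and a pair $e=(i,j)$ a \emph{queue}. Let $\bbS$ denote the set of \emph{schedules}, i.e., zero-one matrices with at most one nonzero entry in each row and column. The process evolves by
\[
Q(t+1)=Q(t)-\sigma(t)+A(t),\qquad Q(0)=0,
\]
where $\sigma(t)\in\bbS$ and $\sigma(t)\le Q(t)$. The arrivals $A_{ij}(t)$ are independent Bernoulli variables with means $\lambda_{ij}$, and $A(t)$ is independent of everything up to and including the choice of $\sigma(t)$. The \emph{load} $\rho$ is the largest row or column sum of $\lambda=(\lambda_{ij})$. We assume $0<\rho<1$ and write $\varepsilon=1-\rho$.

For a matrix $q$, let $|q|$ denote the sum of its entries, let $\|q\|$ denote its Euclidean norm, and let $\opt(q)=\max_{\sigma\in\bbS}\ip{\sigma}{q}$. A \emph{MaxWeight policy} is any policy such that
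\[
\ip{\sigma(t)}{Q(t)}=\opt(Q(t))\quad\text{for all }t.
\]
Its tie-breaking rule may be randomized and may depend on $\lambda$ and on the whole past. Let $\underline Q$ and $\overline Q$ denote the lower and upper limits of $T^{-1}\sum_{t<T}\EE|Q(t)|$ as $T\to\infty$.

MaxWeight is stable whenever $\rho<1$ (Tassiulas and Ephremides 1992; McKeown et al.\ 1999), and a quadratic drift function gives $\overline Q=O(n^2/\varepsilon)$. On the other hand, under heavy uniform traffic every policy holds $\Omega(n/\varepsilon)$ packets on average. Shah, Tsitsiklis and Zhong (2011) reviewed these bounds and asked whether the total queue size is $O(n/\varepsilon)$, apart from logarithmic factors. They asked this both for an optimal policy and for MaxWeight. This paper treats the question for MaxWeight, where the bound is to hold for all $n$ and all arrival matrices of load $\rho$.

Much of the later work constructs other policies. Shah, Walton and Zhong (2014) obtained $O(n/\varepsilon+n^3)$ for Poisson arrivals by emulating a product-form network. For uniform traffic, Shah, Tsitsiklis and Zhong (2016), Xu and Zhong (2020) and Ameen and Wang (2026) developed batching policies. The last of these attains $O(n\varepsilon^{-2^k/(2^k-1)}\log\max\{n,1/\varepsilon\})$ with $k$ batching levels. These results give no information on MaxWeight.

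The closest work on MaxWeight itself is Maguluri and Srikant (2016). They fixed $n$ and a doubly stochastic matrix $\nu$ with positive entries, and took $\lambda=\rho\nu$. They proved that $\varepsilon$ times the mean total queue size converges, as $\varepsilon\downarrow0$, to a limit not exceeding $n$. For uniform traffic their estimates yield $O(n/\varepsilon)$ when $\varepsilon\le n^{-a}$ with $a>4$. Maguluri, Burle and Srikant (2018) extended the heavy-traffic analysis to switches with unsaturated ports. All these results support the linear scaling, and we know of no earlier lower bound that exceeds it.

Our approach resembles that of Masuyama (2017), which concerns the truncation of block-structured Markov chains and not scheduling. There, the difference of two generators is applied to a solution of a Poisson equation and is integrated against a stationary distribution. The unknown solution is then controlled by an explicit drift function. We apply a similar scheme to the transition kernel of the switch and a diffusion generator. It suits the present problem because a drift inequality holds state by state, and so applies to all tie-breaking rules at once. The scheme has roots in Glynn and Meyn (1996) and Meyn and Tweedie (2009). Generator comparison for diffusion approximations was developed by Gurvich (2014) and Braverman and Dai (2017).

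Our main result is a negative answer to the question. For all large $n$ and polynomially small $\varepsilon$, we construct an arrival matrix such that
\begin{equation}
\underline Q\ge\frac{c_0\,n^{4/3}}{(\log n)^{8/3}\,\varepsilon}
\quad\text{for every MaxWeight policy},\label{main1}
\end{equation}
where $c_0>0$ is an absolute constant. We complement it with two further bounds:
\begin{align}
\underline Q&\ge\lfloor n/4\rfloor^2/1125
&&\text{for some $\lambda$ and some MaxWeight policy, if }\varepsilon\le1/4000,\label{main2}\\
\overline Q&\le n/\varepsilon+Cn^2\log(n/\varepsilon)
&&\text{for uniform $\lambda$ and every MaxWeight policy}.\label{main3}
\end{align}
By (\ref{main2}), the exponent $2$ in $O(n^2/\varepsilon)$ cannot be lowered in a bound that covers all tie-breaking rules. The bound (\ref{main3}) gives $O(n^2\log n)$ at $\rho=1-1/n$, the case singled out by Shah, Tsitsiklis and Zhong (2016). We do not determine the exponent for the best tie-breaking rule, which lies in $[4/3,2]$. Nor do we settle uniform traffic with $\varepsilon\gg1/n$.

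The remaining sections are arranged as follows. Section~\ref{sec-pair} reduces time averages to stationary expectations. Section~\ref{sec-every} constructs the arrival matrix, states the generator comparison and proves (\ref{main1}). Sections~\ref{sec-quad} and \ref{sec-unif} prove (\ref{main2}) and (\ref{main3}), respectively, and do not depend on Section~\ref{sec-every}. Two technical proofs are given in the appendices.

\section{Stationary Pairs}\label{sec-pair}

Let $(Q,\sigma)$ denote a random queue-length matrix and schedule such that $\sigma\le Q$ and $\ip{\sigma}{Q}=\opt(Q)$. Let $A$ be a copy of $A(0)$ independent of $(Q,\sigma)$, and let $Q'=Q-\sigma+A$. We call $(Q,\sigma)$ a \emph{stationary pair} if $Q'$ has the same law as $Q$ and
\begin{equation}
\EE\,\rme^{\beta\|Q\|}\le48n^4/\varepsilon^2,\qquad\text{where }\beta=\varepsilon/(4n^3).\label{expmom}
\end{equation}
The following lemma uses the standard exponential drift argument of Hajek (1982).

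\begin{lem}\label{lem-pair}
Under any MaxWeight policy, each of $\underline Q$ and $\overline Q$ equals $\EE|Q|$ for some stationary pair. The law of this pair is a limit of time averages of the laws of $(Q(t),\sigma(t))$.
\end{lem}

\begin{proof}
Consider one step from a state $q$ to $q'=q-\sigma+A$. By Birkhoff's theorem, $\lambda/\rho$ lies in the convex hull of $\bbS$. Thus $\ip{\sigma-\lambda}{q}\ge\varepsilon\opt(q)\ge\varepsilon\|q\|/n$, and
\[
\EE\|q'\|^2\le\|q\|^2-2\varepsilon\|q\|/n+2n.
\]
If $\|q\|\ge2n^2/\varepsilon$, it follows that $\EE\|q'\|\le\|q\|-\varepsilon/(2n)$. Otherwise $\beta\|q'\|\le1$. Using $\|q'-q\|\le n$ and $\rme^y\le1+y+y^2$ for $|y|\le1$, we obtain in both cases
\[
\EE\,\rme^{\beta\|q'\|}\le\Big(1-\frac{\varepsilon^2}{16n^4}\Big)\rme^{\beta\|q\|}+3.
\]
Hence every $Q(t)$ satisfies (\ref{expmom}). The averages over $t<T$ of the laws of $(Q(t),\sigma(t))$ are therefore tight, and $|Q|$ is uniformly integrable under them. Take a convergent subsequence along which $\underline Q$ (resp.\ $\overline Q$) is attained. The averaged laws of $Q(t)$ and $Q(t+1)$ differ by at most $1/T$ in total variation, so the limit is a stationary pair.
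\end{proof}

For a stationary pair and any function $V$ of polynomial growth,
\begin{equation}
\EE[V(Q')-V(Q)]=0.\label{stat}
\end{equation}
In particular, the drift condition $\EE[V(Q')-V(Q)\mid Q,\sigma]\le-f(Q)+b$ implies $\EE f(Q)\le b$. The choice $V(q)=q_e$ gives $\EE\sigma_e=\lambda_e$. For an integer $k\ge0$, the increment of $(Q_e-k)^+$ is at most $A_e1_{\{Q_e\ge k\}}-\sigma_e1_{\{Q_e>k\}}$, and so
\begin{equation}
\PP(\sigma_e=1,\ Q_e>k)\le\lambda_e\PP(Q_e\ge k).\label{level}
\end{equation}

We also use Egerv\'ary's duality theorem (see Schrijver 2003, Chapter 17). For every $q\ge0$ there are \emph{optimal prices} $p_a\ge0$, one for each port $a$, such that $q_{ij}\le p_i+p_j$ for each row $i$ and column $j$, and $\sum_ap_a=\opt(q)$. It follows that a port left unmatched by a maximum-weight schedule has price zero.

\section{Lower Bound for Every Tie-Breaking Rule}\label{sec-every}

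This section proves (\ref{main1}). The proof involves two absolute constants $K\ge3$ and $C_0$, which are fixed at the end. Throughout, $n$ is sufficiently large in terms of $K$, and $\varepsilon\le n^{-C_0}$. The letter $C$ denotes positive constants that do not depend on $K$, $C_0$, $n$, $\varepsilon$ or the policy. The letter $\delta$ denotes any quantity such that
\[
|\delta|\le n^C\varepsilon^{1/4}.
\]
Both may change from line to line.

\subsection{Arrival rates}

Let $g$ denote the largest integer such that $5g^3\le K^2n\log g$, and let
\begin{gather*}
m=\Big\lfloor\frac{g^2}{K^2\log g}\Big\rfloor,\qquad N=mg,\qquad
\gamma=\frac1{\log g},\qquad\theta=Kg(\log g)^2,\qquad\eta=\varepsilon^{1/4},\\
\kappa=\frac{g}{3g+2},\qquad\kappa'=\frac{g+2}{3g+2},\qquad
s=\frac{\kappa^2g}{4},\qquad L=\frac{2\kappa+\kappa^2\theta/4}{\kappa'}.
\end{gather*}
For large $n$, we have $g\ge K$, $\gamma\le1/2$, $2\le L\le\theta\le n$ and $g/64\le s\le g$.

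A \emph{row cluster} has $g$ \emph{active} rows and $g$ \emph{hub} columns. In addition, each active row has two \emph{private} columns of its own, and each hub column has one private row of its own. A \emph{column cluster} is the transpose of a row cluster. We take $m$ disjoint clusters of each kind. They use $5N\le n$ rows and $5N$ columns, of which $N$ rows and $N$ columns are active. The arrival rates are as follows.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Ports joined by the queue & Rate\\ \hline
an active port and either of its private ports & $(1-g\eta)/2-\varepsilon$\\
a hub port and its private port & $1-g\eta-L\varepsilon$\\
an active port and a hub port of the same cluster & $\eta$\\
an active row and an active column & $\varepsilon/N$\\ \hline
\end{tabular}
\end{center}
All other queues have rate zero and are ignored. The queues in the first two lines are called \emph{private}, those in the first three lines \emph{local}, and those in the last line \emph{cross queues}. Active ports have load $1-\varepsilon$, hub ports have load $1-L\varepsilon$, and private ports have smaller loads. Thus the load of the switch is $\rho=1-\varepsilon$.

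\begin{rem}
The following picture motivates the construction but is not used in the proofs. MaxWeight serves a short cross queue only when the private queues at both of its ends are short. Through the hubs, the private queues of an active port feel the arrival noise of the whole cluster. As a result, they become short in a few long spells rather than in many brief ones. The spells of two given ports seldom overlap, and so the cross queue between them builds up.
\end{rem}

\subsection{Comparison with a diffusion generator}

Fix a stationary pair for these rates. For an active or hub port $a$, let $W_a(q)$ denote the total length of the local queues at $a$. Let $I_a=1-W_a(\sigma)$, which indicates that $a$ serves no local queue. Since $\EE\sigma=\lambda$, we have $\EE I_a=2\varepsilon$ for active ports and $\EE I_a=L\varepsilon$ for hub ports.

Let $\bbK$ denote the set of $q\ge0$ for which there are prices $p_a\ge0$, equal to zero at private ports, such that
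\[
q_{ij}=p_i+p_j\ \text{ for local queues},\qquad q_{ij}\le p_i+p_j\ \text{ for cross queues}.
\]
This set is a closed convex cone. The price of an active or hub port equals the length of any of its private queues. Let $\widehat Q$ denote the Euclidean projection of $Q$ onto $\bbK$, and let $\Delta=\|Q-\widehat Q\|$. The next lemma is a state-space collapse bound of the type introduced by Eryilmaz and Srikant (2012). It is proved in Appendix~\ref{app-ssc}.

\begin{lem}\label{lem-ssc}
We have $\EE\Delta^2\le6n^6\varepsilon^{-1/2}$.
\end{lem}

For each active port $a$ and cluster $c$, we define the linear functions
\[
w_a(q)=\varepsilon W_a(q),\qquad
v_c(q)=\varepsilon\kappa'\sum_{b\text{ hub of }c}W_b(q)-\varepsilon\kappa\sum_{a\text{ active in }c}W_a(q).
\]
Let $x(q)$ denote the vector of all of them, and let $X=x(\widehat Q)$. If $q\in\bbK$ and $a,b$ range over the active and hub ports of $c$, then
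\begin{equation}
W_a=(g+2)p_a+\sum_bp_b,\qquad W_b=(g+1)p_b+\sum_ap_a.\label{Wp}
\end{equation}
Summing these equations, we obtain
\begin{equation}
v_c=\varepsilon\sum_bp_b,\qquad w_a-v_c=\varepsilon(g+2)p_a.\label{vp}
\end{equation}
Thus $X$ lies in $\bbD=\{0\le v_{c(a)}\le w_a\text{ for all active }a\}$, where $c(a)$ is the cluster of $a$.

We now define
\[
D_a=\frac{\partial}{\partial w_a}-\kappa\frac{\partial}{\partial v_{c(a)}},\qquad
\calA=\sum_{a\text{ active}}\Big(\frac14D_a^2-2D_a\Big)-\kappa'gL\sum_c\frac{\partial}{\partial v_c}.
\]
By the choice of $L$,
\begin{equation}
\calA h=s(h''-\theta h')\quad\text{if $h$ depends on a single $v_c$ only}.\label{Av}
\end{equation}
A \emph{test function} is a smooth function $G$ on the whole space such that its partial derivatives of orders one to three are bounded by $n^C$, and $\partial G/\partial v_c=0$ on $\{v_c=0\}$ for every $c$. The following comparison is proved in Appendix~\ref{app-gen}.

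\begin{lem}\label{lem-gen}
For every test function $G$,
\begin{equation}
\EE[G(x(Q'))-G(x(Q))\mid Q,\sigma]
=\varepsilon^2\calA G(X)+\varepsilon\sum_{a\text{ active}}I_aD_aG(X)+\varepsilon^2\mathcal E,\label{gen}
\end{equation}
where $\EE|\mathcal E|\le\delta$.
\end{lem}

In the rest of this section, functions of $(w,v)$ inside expectations and probabilities are evaluated at $X$ unless another argument is shown. Let $\mu_a(\cdot)=\varepsilon^{-1}\EE[I_a\,\cdot\,]$, which is a measure of total mass two for active $a$. From (\ref{stat}) and (\ref{gen}), we have
\begin{equation}
\EE\,\calA G+\sum_{a\text{ active}}\mu_a(D_aG)=\delta.\label{bar}
\end{equation}

\begin{rem}
Equation (\ref{bar}) is an approximate form of the basic adjoint relationship of Harrison and Williams (1987). However, $\mu_a$ need not be carried by the boundary of $\bbD$, because $I_a=1$ also when $a$ serves a cross queue. The proofs below assume nothing about the support of $\mu_a$.
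\end{rem}

\subsection{Drift functions and the lower bound}

We first show that two given workloads are seldom small together.

\begin{lem}\label{lem-two}
For distinct active ports $a$ and $a'$,
\[
\EE\,\rme^{-\gamma\theta(w_a+w_{a'})}\le C(\gamma\theta)^{-2}+\delta.
\]
\end{lem}

\begin{proof}
Let $d=1/(\gamma\theta)$, $R=(d^2+w_a^2+w_{a'}^2)^{1/2}$ and $G=\log R+12R$. This is a test function. On functions of $(w_a,w_{a'})$, the operator $\calA$ is one quarter of the Laplacian minus twice the sum of the first derivatives. The Laplacian of $\log R$ equals $2d^2/R^4$, and that of $R$ is at least $1/R$. The sum of the first derivatives of $R$ is at most $\sqrt2$. Therefore,
\[
\calA G\ge\frac{d^2}{2R^4}-\frac{2\sqrt2}{R}+\frac3R-24\sqrt2\ge\frac{d^2}{2R^4}-34.
\]
The first derivatives of $G$ are nonnegative on $\bbD$, and so (\ref{bar}) yields $\EE[d^4/R^4]\le68d^2+\delta$. The lemma follows because $\rme^{-(w_a+w_{a'})/d}\le Cd^4/R^4$ on $\bbD$.
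\end{proof}

Let $\ell=\theta^{-1}\log(g/K)$. The next lemma shows that little of the mass of $\mu_a$ lies below the workload level $\ell$.

\begin{lem}\label{lem-deep}
For each cluster $c$,
\[
\sum_{a\text{ active in }c}\mu_a(w_a\le\ell)\le Cg/K+\delta.
\]
\end{lem}

\begin{proof}
We write $v=v_c$ and let $a$ range over the active ports of $c$. Fix a smooth nonincreasing function $\zeta$ equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. Let
\[
\psi(v)=\rme^{\theta v}-1-\theta v,\qquad Y=\Big(\sum_a\rme^{-g\theta w_a}\Big)^{1/g}.
\]
By (\ref{Av}), $\psi$ solves the Poisson equation $\calA\psi=s\theta^2$ with $\psi(0)=\psi'(0)=0$. The function $Y$ is convex, its derivative $Y_a$ in $w_a$ lies in $[-\theta Y,0]$, and
\[
\rme^{-\theta\min_aw_a}\le Y\le2\rme^{-\theta\min_aw_a}.
\]

We define $G=Y\psi(v)\,\zeta(-\theta v)\prod_a\zeta(\theta(v-w_a))$. On the support of $G$, we have $v\ge-1/\theta$ and $Y\le2\rme^{1-\theta v}$. The derivatives of $Y$ up to order three are bounded by $n^CY$. Thus $G$ is a test function. On $\bbD$, it agrees with $Y\psi$ together with all derivatives, and so
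\begin{gather*}
\calA G=Y\calA\psi+\sum_a\Big(\frac14Y_{aa}\psi-\frac\kappa2Y_a\psi'-2Y_a\psi\Big)\ge s\theta^2Y,\\
|D_aG|\le(1+\kappa)\theta Y\rme^{\theta v}\le3\theta.
\end{gather*}
Substituting these bounds into (\ref{bar}) gives $s\theta^2\EE Y\le6g\theta+\delta$. Hence $\EE Y\le C/\theta+\delta$.

Let $J$ denote the number of ports $a$ with $w_a\le\ell+1/\theta$. Markov's inequality gives
\[
\PP(J\ge1)\le\rme^{\theta\ell+1}\EE Y\le\frac{Cg}{K\theta}+\delta.
\]
Since $\ell+1/\theta\le1/(\gamma\theta)$, Lemma~\ref{lem-two} gives
\[
\EE[J(J-1)]\le\frac{Cg^2}{(\gamma\theta)^2}+\delta=\frac{Cg}{K\theta}+\delta.
\]
From these two bounds and $J\le1_{\{J\ge1\}}+J(J-1)$, we obtain $\theta\EE J\le Cg/K+\delta$.

Finally, consider a test function $\varphi(w_a)$ with $\varphi'(w)=-\zeta(\theta(w-\ell))$. It satisfies $\calA\varphi\le C\theta1_{\{w_a\le\ell+1/\theta\}}$ and $D_a\varphi\le-1_{\{w_a\le\ell\}}$. Thus (\ref{bar}) yields
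\[
\mu_a(w_a\le\ell)\le C\theta\,\PP(w_a\le\ell+1/\theta)+\delta.
\]
Summing over $a$ completes the proof.
\end{proof}

We now set
\[
r=\frac1{2(g+2)\theta},\qquad k=\lfloor r/\varepsilon\rfloor,
\]
and bound the service that a short cross queue receives above the level $\ell$.

\begin{lem}\label{lem-low}
For every cross queue $e=(i,j)$,
\[
\varepsilon^{-1}\PP(\sigma_e=1,\ Q_e\le k,\ w_i>\ell,\ w_j>\ell)\le\frac{C}{KN}+\delta.
\]
\end{lem}

\begin{proof}
We first construct a drift function. Let $v_1$ and $v_2$ denote the variables $v_c$ of the clusters of $i$ and $j$, which are distinct clusters. Let
\[
\theta_0=(1-\gamma)\theta,\qquad\tau=s\theta\theta_0,\qquad h(v)=\rme^{\theta_0v}-\theta_0v.
\]
We have $h'(0)=0$. On the real line, $h\ge\max\{1,\rme^{\theta_0v}/2\}$ and $|h^{(u)}|\le2\theta^uh$ for $u\ge1$. For $v\ge0$, the function $h$ is nondecreasing, and (\ref{Av}) gives
\[
\calA h=\tau(1-\gamma\rme^{\theta_0v})\le\tau(1-\gamma h).
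\]
Writing $h_1=h(v_1)$ and $h_2=h(v_2)$, we define
\[
H=h_1h_2+\frac2\gamma(h_1+h_2),\qquad\omega=\rme^{-\gamma\theta(w_i+w_j)},\qquad G=\omega H.
\]
Since the clusters are distinct, $\calA(h_1h_2)=h_1\calA h_2+h_2\calA h_1$. Thus, on $\bbD$,
\[
\calA H\le\tau\Big(-2\gamma h_1h_2-h_1-h_2+\frac4\gamma\Big)\le\tau\Big(-\frac\gamma2H+\frac4\gamma\Big).
\]
Moreover,
\[
\calA G-\omega\calA H=H\calA\omega+\frac12\sum_{a\in\{i,j\}}D_a\omega\,D_aH\le C\theta^2G.
\]
The right-hand side is at most $\tau\gamma G/4$ for large $n$, because $\tau\gamma\ge g\theta^2/(128\log g)$. We therefore have the exponential drift condition
\begin{equation}
\calA G\le-\frac{\tau\gamma}4G+\frac{4\tau}\gamma\omega,\qquad
D_aG\le0\ \text{ for all active }a,\qquad\text{on }\bbD.\label{drift}
\end{equation}

Next we truncate $G$. Let $M=g^2/(4\rme^6K^2)$ and $\chi=G/(M+G)$. The derivatives of $\log G$ of orders one to three are bounded by $C\theta^3$. Hence $\chi$ and $\log(M+G)$ are test functions. For smooth increasing concave $\Gamma$, we have $\calA\Gamma(G)\le\Gamma'(G)\calA G$. It thus follows from (\ref{drift}) that, on $\bbD$,
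\begin{equation}
\calA\chi\le\frac{4\tau\omega}{\gamma M},\qquad
\calA\log(M+G)\le-\frac{\tau\gamma}4\chi+\frac{4\tau\omega}{\gamma M},\label{drift2}
\end{equation}
and that $D_a$ of either function is nonpositive. We apply (\ref{bar}) to $\log(M+G)$ and use Lemma~\ref{lem-two}. Since $r\tau\le\theta$ and $N\le g^3/(K^2\log g)$, we obtain
\begin{equation}
\EE\chi\le\frac{16\,\EE\omega}{\gamma^2M}+\delta\le\frac{C}{g^4}+\delta,\qquad
\frac{4r\tau\,\EE\omega}{\gamma M}\le\frac{CK\log g}{g^3}+\delta\le\frac{C}{KN}+\delta.\label{small}
\end{equation}

We now bring in the cross queue. Let $Z=\min(Q_e,k)$ and $Z'=\min(Q_e',k)$, so that $Z'-Z\le A_e-\sigma_e1_{\{Q_e\le k\}}$. By (\ref{stat}),
\begin{equation}
0=\EE\big[(Z'-Z)\chi(x(Q'))\big]+\EE\big[Z\{\chi(x(Q'))-\chi(x(Q))\}\big].\label{prod}
\end{equation}
By (\ref{gen}), (\ref{drift2}) and $0\le\varepsilon Z\le r$, the second term is at most $\varepsilon\{4r\tau\EE\omega/(\gamma M)+\delta\}$. For the first term, note that $|\chi(x(Q'))-\chi(X)|\le n^C\varepsilon(1+\Delta)$. Note also that $\EE[(A_e+\sigma_e)(1+\Delta)]\le\delta$, by the Cauchy--Schwarz inequality and Lemma~\ref{lem-ssc}. Hence the first term is at most
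\[
\frac\varepsilon N\EE\chi-\EE[\sigma_e1_{\{Q_e\le k\}}\chi]+\varepsilon\delta.
\]
Combining these estimates with (\ref{small}) and (\ref{prod}) yields
\begin{equation}
\varepsilon^{-1}\EE[\sigma_e1_{\{Q_e\le k\}}\chi]\le\frac C{KN}+\delta.\label{lowchi}
\end{equation}

It remains to bound $\chi$ from below on the event in the lemma. We may assume $\varepsilon\Delta\le r$, because Lemma~\ref{lem-ssc} gives $\varepsilon^{-1}\PP(\varepsilon\Delta>r)\le\delta$. If $\sigma_e=1$, then the private ports of $i$ are unmatched, and $e$ could be replaced by a private queue of $i$. Since $\sigma$ has maximum weight, this private queue has length at most $Q_e\le k$. Thus the price of $i$ in $\widehat Q$ is at most $k+\Delta$, and (\ref{vp}) gives $w_i-v_1\le2(g+2)r=1/\theta$. In the same way, $w_j-v_2\le1/\theta$. Consequently,
\[
G\ge\omega h_1h_2\ge\tfrac14\rme^{(1-2\gamma)\theta(w_i+w_j)-2}
\ge\tfrac14\rme^{2(1-2\gamma)\theta\ell-2}\ge M,
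\]
where the last step uses $\gamma\theta\ell\le1$. Hence $\chi\ge1/2$, and the lemma follows from (\ref{lowchi}).
\end{proof}

Lemmas~\ref{lem-deep} and \ref{lem-low} lead to the main theorem.

\begin{thm}\label{thm-every}
There are absolute constants $c_0>0$, $C_0$ and $n_0$ with the following property. For all $n\ge n_0$ and $0<1-\rho\le n^{-C_0}$, there is an arrival matrix of load $\rho$ such that every MaxWeight policy satisfies
\[
\underline Q\ge\frac{c_0\,n^{4/3}}{(\log n)^{8/3}\,(1-\rho)}.
\]
\end{thm}

\begin{rem}
Take $1-\rho=n^{-C_0}$. The theorem then excludes every bound of the form $n^\alpha/(1-\rho)$ with $\alpha<4/3$, even after multiplication by powers of $\log n$ and $\log(1/(1-\rho))$.
\end{rem}

\begin{rem}
There is no conflict with Maguluri and Srikant (2016). Their rates stay bounded away from zero as $\rho\uparrow1$, whereas our cross rates are proportional to $1-\rho$. The Bernoulli assumption enters through the private queues of the hubs, whose arrivals have small variance. The proof does not cover Poisson arrivals.
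\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-every}]
Consider any stationary pair. There are $N^2$ cross queues, and their total service rate is $N\varepsilon$. We divide the services of the cross queues $e=(i,j)$ into three classes.
\begin{enumerate}
\item[(i)] Those with $Q_e>k$. By (\ref{level}), their total rate is at most $(\varepsilon/N)\sum_e\PP(Q_e\ge k)$.
\item[(ii)] Those with $w_i\le\ell$ or $w_j\le\ell$. An active port $a$ serves at most one cross queue, and then $I_a=1$. By Lemma~\ref{lem-deep}, applied to the $2m$ clusters, their total rate is at most $\varepsilon(CN/K+\delta)$.
\item[(iii)] All others. By Lemma~\ref{lem-low}, their total rate is at most $\varepsilon(CN/K+\delta)$.
\end{enumerate}
It follows that
\[
N\le\frac1N\sum_{e\text{ cross}}\PP(Q_e\ge k)+\frac{CN}K+\delta.
\]
We fix $K\ge\max(3,4C)$. We then fix $C_0$ so large that $\delta\le1/4$ and $r/\varepsilon\ge2$. This gives $\sum_e\PP(Q_e\ge k)\ge N^2/2$, and so
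\[
\EE|Q|\ge\frac{kN^2}2\ge\frac{rN^2}{4\varepsilon}.
\]
With $K$ fixed, $rN^2$ is of order $g^4/(\log g)^4$, and $g$ is of order $(n\log n)^{1/3}$. Lemma~\ref{lem-pair} completes the proof.
\end{proof}

\section{Quadratic Lower Bound at Fixed Load}\label{sec-quad}

This section shows that an unfavorable tie-breaking rule can attain the classical upper bound at a fixed load. We reuse some letters of Section~\ref{sec-every} with new meanings.

Let $m=\lfloor n/4\rfloor$. A \emph{row gadget} consists of a \emph{main} row $i$, another row $i'$, and two columns $j$ and $j'$. Its queues are $(i,j)$, $(i',j)$ and $(i',j')$, each with rate $1/4$. We number them $1,2,3$ and denote their lengths by $(q_1,q_2,q_3)$. A \emph{column gadget} is the transpose of a row gadget. We take $m$ disjoint gadgets of each kind, and join every main row to every main column by a cross queue of rate $(\rho-1/4)/m$. For $\rho\ge1/2$, the load is $\rho$.

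The tie-breaking rule has two steps.
\begin{enumerate}
\item[(i)] Among the maximum-weight schedules $\sigma\le Q(t)$, choose one that matches the fewest main ports. Use a fixed order for further ties.
\item[(ii)] Toss a single fair coin. In every row gadget in state $(0,1,1)$, serve queue 2 on heads and queue 3 on tails.
\end{enumerate}
In state $(0,1,1)$, step (i) serves exactly one of queues 2 and 3. Thus step (ii) changes neither the weight nor the service outside these gadgets, and the rule defines a MaxWeight policy.

\begin{thm}\label{thm-quad}
If $n\ge4$ and $1-1/4000\le\rho<1$, then the above rates and policy give $\underline Q\ge\lfloor n/4\rfloor^2/1125$.
\end{thm}

\begin{proof}
In the stationary pair of Lemma~\ref{lem-pair}, the conditional law of $\sigma$ given $Q$ is that of the rule. We may therefore generate $\sigma$ from $Q$ and an independent coin $\xi$, where $\xi=1$ for heads and $\xi=-1$ for tails.

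Call a main port \emph{essential} if its gadget has $q_1\ge1$ and $q_1+q_3>q_2$. Let $Y_1$ and $Y_2$ count the essential main rows and columns. Let $U_1$ and $U_2$ count the main rows and columns that serve queue 1 of their gadgets. Let $B$ count the served cross queues of length at least two.

A main port that serves queue 1 is essential. Otherwise, serving queue 2 instead would free this port without loss of weight. Conversely, an essential port that does not serve queue 1 must serve a cross queue of length at least two. Indeed, serving queues 1 and 3 would raise the weight within its gadget by at least one. This would improve the schedule if the port were unmatched. If the port served a cross queue of length one, it would free another main port without loss of weight.

Thus $Y_u-B\le U_u\le Y_u$ for $u=1,2$. Cross queues occupy equally many main rows and main columns, and so at least $|U_1-U_2|$ main ports are unmatched. The mean number of unmatched main ports is $2m\varepsilon$. Hence
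\begin{equation}
\EE|Y_1-Y_2|\le2m\varepsilon+\EE B.\label{imb}
\end{equation}

We next bound the left-hand side from below. Let $J$ count the row gadgets in state $(0,1,1)$. On heads, such a gadget is left in state $(0,0,1)$, and its main row is essential in $Q'$ with probability $1/4$. On tails, it is left in state $(0,1,0)$, and this probability is $3/64$. No other gadget is affected by the coin. With primes denoting values in $Q'$, we thus have
\[
\EE|Y_1-Y_2|=\EE|Y_1'-Y_2'|\ge\EE[\xi(Y_1'-Y_2')]=\frac{13}{128}\EE J.
\]
A nonempty row gadget that serves none of its queues has $q_2=q_3=0$. Its main row is then essential and serves a queue counted by $B$. Since the row gadgets serve $3m/4$ packets on average, the mean number of empty ones is at least $m/4-\EE B$. An empty gadget moves to $(0,1,1)$ with probability $3/64$. Therefore $\EE J\ge(3/64)(m/4-\EE B)$, and (\ref{imb}) gives
\[
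2m\varepsilon+\EE B\ge\frac{39}{8192}\Big(\frac m4-\EE B\Big).
\]
For $\varepsilon\le1/4000$, this implies $\EE B\ge m/1500$. On the other hand, (\ref{level}) with $k=1$ gives $\EE B\le3\EE|Q|/(4m)$. The theorem follows.
\end{proof}

\section{Upper Bound for Uniform Traffic}\label{sec-unif}

In this section, $n\ge2$ and $\lambda_{ij}=\rho/n$ for all $i$ and $j$, and $C$ denotes absolute constants. Let $\Lambda=n/\varepsilon$, and define the convex function
\[
\Phi(q)=\opt(q)-\ip{\lambda}{q}\ge0,\qquad q\in\mathbb R^{n\times n}.
\]
For a stationary pair, $\sigma-\lambda$ is a subgradient of $\Phi$ at $Q$. The next lemma is thus a stationary counterpart of the last-iterate bounds for subgradient methods (Shamir and Zhang 2013; Harvey et al.\ 2019). We use Moreau envelopes as drift functions, as in Davis and Drusvyatskiy (2019).

\begin{lem}\label{lem-tail}
Let $u_0=160n\log\Lambda$. Every stationary pair satisfies $\PP(\Phi(Q)>u_0+n)\le C\Lambda^{-20}$.
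\end{lem}

\begin{proof}
For $s\ge1$, let $\Phi_s(q)=\min_y\{\Phi(y)+\|q-y\|^2/(2s)\}$. Let $y$ denote the minimizer for $q=Q$. Then $z=(Q-y)/s$ is a subgradient of $\Phi$ at $y$, and so $|z_e|\le1$. The monotonicity of subgradients gives $\ip{\sigma-\lambda}{z}\ge\|z\|^2$. Replacing $\Phi$ by its affine minorant with slope $z$ at $y$ gives $\Phi_{2s}(Q)\ge\Phi(y)$. Hence
\[
0\le\Theta:=\frac{\Phi_s(Q)-\Phi_{2s}(Q)}{2n}\le\frac{s\|z\|^2}{4n}.
\]
Using the same $y$ for $Q'$, together with $\|A-\sigma\|^2\le|A|+n$, we obtain
\[
d:=\Phi_s(Q')-\Phi_s(Q)\le\sum_e\Big(z_e+\frac1{2s}\Big)(A_e-\lambda_e)-\|z\|^2+\frac ns.
\]
Since $\EE\,\rme^{u(A_e-\lambda_e)}\le\rme^{u^2/n}$ for $|u|\le1$, it follows that
\begin{equation}
\log\EE[\rme^{d/(2n)}\mid Q,\sigma]
\le\frac1{2n}\Big(\frac{\|z\|^2}{n^2}+\frac1{4s^2}-\|z\|^2+\frac ns\Big)\le\frac{1-\Theta}s.\label{mgf}
\end{equation}

Let $F(u)=\log(1+\rme^{(u-u_0)/(2n)})$ and $\phi(u)=1/(1+\rme^{(u_0-u)/(2n)})$. These functions satisfy $F(u+d)-F(u)\le\phi(u)(\rme^{d/(2n)}-1)$. We apply (\ref{stat}) to $F(\Phi_s)$ and use (\ref{mgf}). With all functions evaluated at $Q$, this gives
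\[
0\le-\frac1{2s}\EE[\phi(\Phi_s);\Theta\ge2]+\frac2s\EE[\phi(\Phi_s);\Theta<2].
\]
Therefore,
\begin{equation}
\EE\phi(\Phi_s)\le5\,\EE[\phi(\Phi_s);\Theta<2]\le5\rme^2\,\EE\phi(\Phi_{2s})\le2^6\,\EE\phi(\Phi_{2s}).\label{dyadic}
\end{equation}

Let $S$ be a power of two in $[\Lambda^{10},2\Lambda^{10}]$. Since $\Phi_S(Q)\le\|Q\|^2/(2S)$, the bound (\ref{expmom}) yields
\[
\EE\phi(\Phi_S)\le\phi(2n)+\PP(\|Q\|>2\Lambda^5)
\le\rme\Lambda^{-80}+48\Lambda^4\rme^{-\Lambda^2/2}\le C\Lambda^{-80}.
\]
Iterating (\ref{dyadic}), we have $\EE\phi(\Phi_1)\le S^6\EE\phi(\Phi_S)\le C\Lambda^{-20}$. Finally, $\phi(u_0)=1/2$ and $\Phi_1(Q)\ge\Phi(Q)-\|\sigma-\lambda\|^2/2\ge\Phi(Q)-n$, which completes the proof.
\end{proof}

We combine this lemma with the quadratic drift function of Maguluri and Srikant (2016).

\begin{thm}\label{thm-unif}
Under uniform traffic, every MaxWeight policy satisfies
\[
\overline Q\le\frac n{1-\rho}+Cn^2\log\frac n{1-\rho}.
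\]
\end{thm}

\begin{rem}
In particular, $\overline Q=O(n/(1-\rho))$ whenever $1-\rho\le1/(n\log n)$. The range given by Maguluri and Srikant (2016) is $1-\rho\le n^{-a}$ with $a>4$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm-unif}]
Consider a stationary pair. Let $R_a$ denote the total queue length at port $a$, and let $I_a$ indicate that $a$ is unmatched. Let $J$ denote the number of unmatched rows, which is also the number of unmatched columns. Then $\EE I_a=\varepsilon$ and $\EE J=n\varepsilon$.

The increment of $R_a$ has conditional mean $I_a-\varepsilon$ and second moment at most $\rho+\varepsilon=1$. The increment of $|Q|$ has conditional mean $J-n\varepsilon$. Applying (\ref{stat}) to $R_a^2$ and $|Q|^2$, we have
\[
\varepsilon\EE R_a\le\EE[R_aI_a]+\tfrac12,\qquad\varepsilon\EE|Q|\ge\EE[J|Q|]/n.
\]
We sum the first inequality over the $2n$ ports and subtract the second. This gives
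\[
\varepsilon\EE|Q|\le n+\EE\Big[\sum_aR_aI_a-\frac{J|Q|}n\Big].
\]
Take optimal prices for $Q$. An unmatched row has price zero, so its queue length is at most the sum of the column prices. The same holds with rows and columns exchanged. Thus $\sum_aR_aI_a\le J\opt(Q)$, and
\[
\varepsilon\EE|Q|\le n+\EE[J\Phi(Q)].
\]
From $\Phi(Q)\le\sqrt n\|Q\|$ and (\ref{expmom}), we have $\EE\Phi(Q)^2\le C\Lambda^{11}$. Lemma~\ref{lem-tail} and the Cauchy--Schwarz inequality now give
\[
\EE[J\Phi(Q)]\le n\varepsilon(u_0+n)+Cn\Lambda^{-9/2}\le C\varepsilon n^2\log\Lambda.
\]
Lemma~\ref{lem-pair} completes the proof.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem-ssc}}\label{app-ssc}

Let $\nu$ denote the matrix obtained from the table of rates by deleting the terms proportional to $\varepsilon$ and keeping $\eta$. Let $\nu_a$ denote its load at port $a$. Active and hub ports have $\nu_a=1$, and private ports have $1-\nu_a\ge\eta$. Local queues have $\nu_e\ge\eta$, and cross queues have $\nu_e=0$. In particular,
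\begin{equation}
\opt(q)\le\sum_ap_a=\ip{\nu}{q}\qquad\text{for $q\in\bbK$ with prices $p$}.\label{cone}
\end{equation}

Let $p$ now denote optimal prices for $Q$. We have
\[
\Psi:=\opt(Q)-\ip{\nu}{Q}=\sum_a(1-\nu_a)p_a+\sum_{i,j}\nu_{ij}(p_i+p_j-Q_{ij}),
\]
where every term is nonnegative. Thus each private price lies in $[0,\Psi/\eta]$, and so does $p_i+p_j-Q_{ij}$ for each local queue. Set the private prices to zero, give each local queue the sum of the resulting prices of its ports, and leave the cross queues unchanged. This defines a point of $\bbK$ whose entries differ from those of $Q$ by at most $\Psi/\eta$. Hence $\Psi\ge\eta\Delta/n$.

For large $C_0$, we have $\|\lambda-\nu\|\le nL\varepsilon\le\eta/(2n)$. Using (\ref{cone}), we obtain
\[
\ip{Q-\widehat Q}{\lambda-\sigma}
=-\Psi+\ip{\widehat Q}{\sigma-\nu}+\ip{Q-\widehat Q}{\lambda-\nu}\le-\frac{\eta\Delta}{2n}.
\]
Let $\Delta'$ denote the distance from $Q'$ to $\bbK$. Since $\Delta'\le\|Q'-\widehat Q\|$ and $\|Q'-Q\|\le n$,
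\[
\EE[\Delta'^2-\Delta^2\mid Q,\sigma]\le-\eta\Delta/n+n^2,\qquad|\Delta'-\Delta|\le n.
\]
We substitute these bounds into the identity
\[
\Delta'^3-\Delta^3=\tfrac32\Delta(\Delta'^2-\Delta^2)+(\Delta'-\Delta)^2(\Delta'+\Delta/2).
\]
This yields the drift condition
\[
\EE[\Delta'^3-\Delta^3\mid Q,\sigma]\le-\frac{3\eta}{2n}\Delta^2+3n^2\Delta+n^3
\le-\frac\eta n\Delta^2+\frac{6n^5}\eta.
\]
By (\ref{stat}), $\EE\Delta^2\le6n^6/\eta^2$, as required. \qed

\section{Proof of Lemma~\ref{lem-gen}}\label{app-gen}

Lemma~\ref{lem-ssc} and the Cauchy--Schwarz inequality give
\begin{equation}
\varepsilon\EE\Delta\le\delta,\qquad\EE[I_a\Delta]\le\delta\quad\text{for every active or hub port }a.\label{cs}
\end{equation}
For these ports, let $\xi_a=W_a(Q')-W_a(Q)=W_a(A)-1+I_a$. Then $|\xi_a|\le n$ and $\EE[\xi_a\mid Q,\sigma]=I_a-\EE I_a$. By the table of rates, the variance of $W_a(A)$ is $1/2+\delta$ for active $a$. All other variances and covariances of the variables $W_a(A)$ are at most $\delta$. Since $\EE|I_a-\EE I_a|\le2L\varepsilon$, we have
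\begin{equation}
\EE\Big|\EE[\xi_a\xi_{a'}\mid Q,\sigma]-\tfrac121_{\{a=a'\text{ is active}\}}\Big|\le\delta.\label{cov}
\end{equation}

For a hub $b$ of cluster $c$, let $D_b=\kappa'\partial/\partial v_c$. The increment $x(Q')-x(Q)$ is the sum, over active and hub ports $a$, of $\varepsilon\xi_a$ times the direction of $D_a$. We apply Taylor's formula of order two, whose remainder is at most $n^C\varepsilon^3$, and use (\ref{cov}). The left-hand side of (\ref{gen}) then becomes
\[
\varepsilon^2\calA G(x(Q))+\varepsilon\sum_{a\text{ active or hub}}I_aD_aG(x(Q))+\varepsilon^2\mathcal E,
\qquad\EE|\mathcal E|\le\delta.
\]
Since $\|x(Q)-X\|\le n^C\varepsilon\Delta$, the bounds (\ref{cs}) allow us to replace $x(Q)$ by $X$.

It remains to remove the hub terms. The definition of a test function gives $|D_bG(X)|\le n^Cv_c(\widehat Q)$. Thus it suffices to show that, for each cluster $c$,
\begin{equation}
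\sum_{b\text{ hub of }c}\EE[I_b\,v_c(\widehat Q)]/\varepsilon\le\delta.\label{hub}
\end{equation}
Let $\overline W$ denote the average of $W_b$ over the hubs of $c$, and let $p$ denote the prices of $\widehat Q$. From (\ref{Wp}) and (\ref{vp}), we have
\[
v_c(\widehat Q)/\varepsilon=gp_b+\frac g{g+1}\big\{\overline W(\widehat Q)-W_b(\widehat Q)\big\}.
\]
If $I_b=1$, then $b$ and its private port are both unmatched. The private queue of $b$ is then empty, and so $p_b\le\Delta$. By (\ref{cs}), the left-hand side of (\ref{hub}) is therefore at most
\[
\frac g{g+1}\sum_b\EE\big[I_b\{\overline W(Q)-W_b(Q)\}\big]+\delta.
\]
We apply (\ref{stat}) to $\sum_b(W_b-\overline W)^2$. The deviations $W_b-\overline W$ sum to zero, and all hubs have the same mean $\EE I_b$. Hence, with $\overline\xi$ the average of the $\xi_b$,
\[
2\sum_b\EE\big[I_b\{\overline W(Q)-W_b(Q)\}\big]
=\sum_b\EE(\xi_b-\overline\xi)^2\le\sum_b\EE\xi_b^2\le\delta,
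\]
where the last step follows from (\ref{cov}). This proves (\ref{hub}) and the lemma. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Ameen, T. and Wang, W. (2026). Approaching optimal scaling of queue size for an input-queued switch. arXiv:2610.37521.
\item Braverman, A. and Dai, J. G. (2017). Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. \emph{Ann. Appl. Probab.} 27.
\item Davis, D. and Drusvyatskiy, D. (2019). Stochastic model-based minimization of weakly convex functions. \emph{SIAM J. Optim.} 29.
\item Eryilmaz, A. and Srikant, R. (2012). Asymptotically tight steady-state queue length bounds implied by drift conditions. \emph{Queueing Syst.} 72.
\item Glynn, P. W. and Meyn, S. P. (1996). A Liapounov bound for solutions of the Poisson equation. \emph{Ann. Probab.} 24.
\item Gurvich, I. (2014). Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. \emph{Ann. Appl. Probab.} 24.
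\item Hajek, B. (1982). Hitting-time and occupation-time bounds implied by drift analysis with applications. \emph{Adv. Appl. Probab.} 14.
\item Harrison, J. M. and Williams, R. J. (1987). Brownian models of open queueing networks with homogeneous customer populations. \emph{Stochastics} 22.
\item Harvey, N. J. A., Liaw, C., Plan, Y. and Randhawa, S. (2019). Tight analyses for non-smooth stochastic gradient descent. \emph{Proc. COLT}.
\item Maguluri, S. T., Burle, S. K. and Srikant, R. (2018). Optimal heavy-traffic queue length scaling in an incompletely saturated switch. \emph{Queueing Syst.} 88.
\item Maguluri, S. T. and Srikant, R. (2016). Heavy traffic queue length behavior in a switch under the MaxWeight algorithm. \emph{Stoch. Syst.} 6, 211--250.
\item Masuyama, H. (2017). Error bounds for last-column-block-augmented truncations of block-structured Markov chains. \emph{J. Oper. Res. Soc. Japan} 60, 271--320.
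\item McKeown, N., Mekkittikul, A., Anantharam, V. and Walrand, J. (1999). Achieving 100\% throughput in an input-queued switch. \emph{IEEE Trans. Commun.} 47.
\item Meyn, S. P. and Tweedie, R. L. (2009). \emph{Markov Chains and Stochastic Stability}, 2nd ed. Cambridge University Press.
\item Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.
\item Shah, D., Tsitsiklis, J. N. and Zhong, Y. (2011). Optimal scaling of average queue sizes in an input-queued switch: an open problem. \emph{Queueing Syst.} 68, 375--384.
\item Shah, D., Tsitsiklis, J. N. and Zhong, Y. (2016). On queue-size scaling for input-queued switches. \emph{Stoch. Syst.} 6. arXiv:1405.4764.
\item Shah, D., Walton, N. S. and Zhong, Y. (2014). Optimal queue-size scaling in switched networks. \emph{Ann. Appl. Probab.} 24, 2207--2245.
\item Shamir, O. and Zhang, T. (2013). Stochastic gradient descent for non-smooth optimization: convergence results and optimal averaging schemes. \emph{Proc. ICML}.
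\item Tassiulas, L. and Ephremides, A. (1992). Stability properties of constrained queueing systems and scheduling policies for maximum throughput in multihop radio networks. \emph{IEEE Trans. Automat. Control} 37.
\item Xu, J. and Zhong, Y. (2020). Improved queue-size scaling for input-queued switches via graph factorization. \emph{Adv. Appl. Probab.} 52. arXiv:1903.00398.
\end{list}

\end{document}
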